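\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CH}{\mathscr{H}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Dc}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
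\newcommand{\Drig}{\mathbf{D}^{\dagger}_{\mathrm{rig}}}
\newcommand{\LK}{L_{\mathrm{K}}}
\newcommand{\LS}{L_{\mathrm{S}}}
\newcommand{\CK}{C_{\mathrm{K}}}

\begin{document}

\title{A short proof of the \'etale construction of critical $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benois and B\"uy\"ukboduk recover Bella\"iche's $p$-adic $L$-functions from
Beilinson--Kato elements near a $\theta$-critical point of the eigencurve with
ramification index $2$. Their theorem assumes a general position condition, which
they conjecture always holds. We give a short proof of the theorem which also
establishes this condition. The local argument is a single lemma on the Hodge
filtration of an extension. Applied to the first-order deformation along the
eigencurve, it gives the interpolation formula. Applied to the second-order
deformation, it gives general position.
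\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}

\subsubsection{}
Let $p$ be an odd prime and $E/\Qp$ a sufficiently large finite extension. The
cyclotomic character $\chi$ identifies
$\Gamma=\mathrm{Gal}(\QQ(\zeta_{p^\infty})/\QQ)$ with $\Zp^\times$. Let $\gamma_1$
generate the pro-$p$ part of $\Gamma$. We write $\CH(\Gamma)$ for the $E$-algebra of
analytic functions on the character space of $\Gamma$, and $\Lambda_E$ for the
subalgebra of bounded functions. For such a function $F$, we let $F^\pm$ be its
restriction to the characters $\sigma$ with $\sigma(-1)=\pm1$. Put
\[
\ell_i^\iota=i+\frac{\log\gamma_1}{\log\chi(\gamma_1)} .
\]
The zeros of $\ell^\iota_{-j}$ are the characters $\rho\chi^j$ with $\rho$ of finite
order, and they are simple.

\subsubsection{}
Let $f$ be a cuspidal newform of weight $k\geq2$ and level $N$ prime to $p$. Let
$f^*$ be the dual form, and let $\alpha,\beta$ be the roots of the Hecke polynomial
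of $f$ at $p$. A choice of Betti basis $\xi$ determines periods $\Omega_f^\pm$. We
call $\sigma=\rho\chi^j$ \emph{critical} if $\rho$ has finite order and
$1\leq j\leq k-1$. If $\rho$ has conductor $p^n$, we then set
\[
I_\alpha(\sigma)=(j-1)!\,e_{\alpha}(\sigma)\,
\frac{L(f,\rho^{-1},j)}{(2\pi i)^{j+1-k}\,\Omega_f^\pm},
\qquad
e_\alpha(\sigma)=
\begin{cases}
(1-p^{j-1}/\alpha)(1-\beta/p^j)& \text{if } n=0,\\
p^{nj}/(\alpha^n\tau(\rho^{-1}))& \text{if } n\geq1,
\end{cases}
\]
where $\tau$ is the Gauss sum and the parity of $\sigma$ selects the period.
Exchanging $\alpha$ and $\beta$ defines $I_\beta$ and $e_\beta$. All normalizations
are those of \cite{BB26}, which we cite by the section numbers of its arXiv version.

\subsection{The $\theta$-critical case}

\subsubsection{}\label{sss:point}
Assume from now on that the stabilization $f_\alpha$ is $\theta$-critical, so that
$v_p(\alpha)=k-1$ and $v_p(\beta)=0$. Both roots have complex absolute value
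$p^{(k-1)/2}$, so neither is a power of $p$. Let $V=V_f$ be Deligne's representation.
By \cite[Th\'eor\`eme 1.1.3]{BE10}, the class $\omega\in\Dc(V)$ of $f$ satisfies
$\varphi(\omega)=\alpha\omega$. Let $\eta^\beta$ be the $\beta$-eigenvector which
pairs to $1$ with the class of $f^*$. Then
\begin{equation}\label{eq:fil}
\DdR(V)=E\omega\oplus E\eta^\beta,\qquad
\Fil^{k-1}\DdR(V)=E\omega,\qquad \Fil^k\DdR(V)=0 .
\end{equation}

\subsubsection{}
The eigencurve is smooth at the point $x_0$ attached to $f_\alpha$, and the weight map
is ramified there \cite{Bel12}. We adopt the standing hypothesis of \cite{BB26} that
the ramification index is $e=2$. Thus $x_0$ has a neighborhood $\cX$, lying over a
disc $\cW$ of weights, with
\[
\cO_\cX=E\langle X/p^r\rangle,\qquad \cO_\cW=E\langle X^2/p^{2r}\rangle,\qquad
X^2=(1+p)^{w-k}-1,
\]
where $w\in\cO_\cW$ is the weight. In particular, $w-k$ vanishes to order exactly $2$
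at $x_0$. We shrink $\cX$ freely. Let $\balpha\in\cO_\cX^\times$ be the eigenvalue of
$U_p$, and put $\CH_\cX(\Gamma)=\cO_\cX\widehat\otimes_E\CH(\Gamma)$.

Let $Z$ be the set of classical points of $\cX(E)$ other than $x_0$. It is infinite,
because the classical weights are dense near $k$ in $\Zp$ and the nonzero squares are
open in $E$. Each $x\in Z$ is a stabilization of non-critical slope of a newform
$f_x^\circ$ of level $N$. We write $L_x\in\CH(\Gamma)$ for its Manin--Vi\v{s}ik
$p$-adic $L$-function, taken with respect to any Betti basis $\xi_x$. Bella\"iche's
two-variable $p$-adic $L$-function is denoted by $\LS\in\CH_\cX(\Gamma)$.

\subsection{Set-up}\label{ss:setup}
The \'etale $p$-adic $L$-function of \cite{BB26} is defined from the following three
objects.

\subsubsection{}
The first is a pair of Galois representations $V_\cX$ and $V'_\cX$, free of rank two
over $\cO_\cX$, which interpolate Deligne's representations and their duals
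\cite[\S6]{BB22}. They carry an equivariant $\cO_\cW$-bilinear pairing
$(\,,\,):V'_\cX\times V_\cX\to\cO_\cW$ for which $X$ is self-adjoint. We replace it at
once by
\[
\{v',v\}:=(v',Xv)+X\,(v',v)\in\cO_\cX ,
\]
which is $\cO_\cX$-bilinear because $X^2\in\cO_\cW$. As in \cite[\S2.4.4]{BB26}, its
fibre at $x_0$ is identified with Poincar\'e duality.\footnote{We use no other
property of $\{\,,\,\}$. The existence of such a pairing near $x_0$ can also be seen
directly: $V'_\cX$ and the $\cO_\cX$-dual of $V_\cX$ have the same traces and are
absolutely irreducible at $x_0$, so they are locally isomorphic
\cite[Th\'eor\`eme 1]{Car94}.}

\subsubsection{}
The second is a generator $\eta\in\Drig(V_\cX)^{\Gamma}$ of the triangulation of
\cite[\S6.4]{KPX14}. It satisfies $\varphi(\eta)=\balpha\eta$, and it is normalized to
specialize to $\omega$ at $x_0$. We put
\[
V_m=V_\cX/X^mV_\cX,\qquad \eta_m=(\eta\bmod X^m)\in\Dc(V_m)\subset\DdR(V_m),
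\]
so that $V_1=V$ and $\eta_1=\omega$. Multiplication by $X^m$ gives an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow V\xrightarrow{[X^m]}V_{m+1}\longrightarrow V_m\longrightarrow0 .
\end{equation}

\subsubsection{}
The third is the big Beilinson--Kato class
$\bz=\bz(\cX,\xi)\in H^1_\Iw(V'_\cX(1))$ of \cite[Theorem A and \S6.6]{BB22}. Let
$\cE_N=\prod_{\ell\mid N}(1-a_\ell\sigma_\ell^{-1})$, where $a_\ell\in\cO_\cX$ is the
$\ell$th Fourier coefficient of the family and $\chi(\sigma_\ell)=\ell$. The class
$\bz$ is related to Kato's zeta elements by
\begin{equation}\label{eq:z}
\bz_{x_0}=\cE_N(x_0)\,\bz(f^*,\xi^*),\qquad
\bz_x^\pm\in E\cdot\cE_N(x)\,\bz((f_x^\circ)^*,\xi_x^*)^\pm\quad(x\in Z).
\end{equation}

\subsubsection{}
Let $\Exp$ be the large exponential map, recalled in \S\ref{ss:exp}, and let
$\langle\,,\,\rangle$ be the $p$-local Iwasawa pairing induced by $\{\,,\,\}$. We set
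\[
\LK=\langle\bz,\Exp(\eta)^\iota\rangle
=\LK^{[0]}+X\LK^{[1]}+\cdots\in\CH_\cX(\Gamma).
\]
This is the function $L_{\mathrm K,\eta}(\cX,\xi)$ of \cite{BB26}. Indeed, pairing
with $\eta$ through $\{\,,\,\}$ is the same as pairing with
$1\otimes X\eta+X\otimes\eta$ through $(\,,\,)$.

\subsection{Main result}

\begin{thmx}\label{thmA}
Suppose that $e=2$ and that $\cX$ is sufficiently small.
\begin{itemize}
\item[i)] There is a unique $\CK\in E$ such that
$\eta_2-\CK\,[X]\eta^\beta\in\Fil^{k-1}\DdR(V_2)$. Moreover, $\CK\neq0$.
\item[ii)] For every critical character $\sigma$,
\[
\LK^{[0]}(\sigma)=0,\qquad
\LK^{[1]}(\sigma)=\CK\,\cE_N(x_0;\sigma)\,I_\alpha(\sigma).
\]
\item[iii)] We have $\LK^\pm=u^\pm\,\cE_N\,\LS^\pm$ with $u^\pm\in\cO_\cX^\times$.
\item[iv)] For each $x\in Z$, we have $\LK^\pm(x)=A_x^\pm\,\cE_N(x)\,L_x^\pm$ with
$A_x^\pm\in E^\times$.
\item[v)] The quotient $\LK^{[0]}\big/\prod_{i=1-k}^{-1}\ell_i^\iota$ belongs to
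$\Lambda_E$.
\end{itemize}
\end{thmx}

Parts (ii)--(v) are the \'etale construction of Benois and B\"uy\"ukboduk, that is,
the first two theorems of the introduction of \cite{BB26}, and $\CK$ is their constant.
They obtain (iii) and the formula for $\LK^{[1]}$ under the additional hypothesis
\begin{itemize}
\item[\textbf{GP})] $\eta_2\notin\Fil^{k-1}\DdR(V_2)$,
\end{itemize}
which they state as a conjecture in \cite[\S2.4.5]{BB26}. This hypothesis is
equivalent to $\CK\neq0$. Part (i) therefore proves that conjecture under their
standing assumption $e=2$. We do not revisit the Iwasawa-theoretic chapters of
\cite{BB26}.

\subsection{Comparison with earlier work}

\subsubsection{}
The proof in \cite[\S\S2.1, 2.2, 2.4]{BB26} rests on an ``eigenspace-transition''
principle. It uses the local splitting of $V$ to cut out a three-dimensional
subrepresentation of $V_2$, shows that this is crystalline, and determines its
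filtration. It then compares three large exponential maps with values in the
cohomology of this subrepresentation, and transports the result through a
specialization formalism for $\cO_\cW$-linear pairings.

We keep the idea behind that principle, which is due to Benois and B\"uy\"ukboduk:
modulo the kernel of the Bloch--Kato exponential, $\eta_2$ is a multiple of
$[X]\eta^\beta$. None of the surrounding constructions is needed. The congruence is
an instance of the left exactness of one functor (Lemma~\ref{lem:division}), and it
requires no analysis of $V_2$. With the pairing $\{\,,\,\}$, part (ii) follows from the
single computation \eqref{eq:key}.

Since the lemma assumes nothing about the middle term of the extension, it can be
applied again to $V_3$. The new observation is that if \textbf{GP} failed, this second
application would force $w\equiv k\pmod{X^3}$.

\subsubsection{}
That a critical period makes the Sen weights constant to \emph{first} order was shown
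by Bella\"iche \cite{Bel12} and Bergdall \cite{Berg14}. Our proof that $\CK\neq0$
takes this one order further, and was suggested by the local model of
Breuil--Hellmann--Schraen \cite{BHS19}. The deduction of (iii) from (ii) is the density
argument of \cite{BB22,BB26}; see also \cite{Han15}. The growth argument for (v) is
the one Bella\"iche uses for his own function.

\subsection{Layout}
Section~\ref{sec:review} states the published results that we use.
Section~\ref{sec:local} contains the local argument and proves
Theorem~\ref{thmA}(i). The remaining parts are deduced in
Section~\ref{sec:proof}. No result proved in \cite{BB26} is used.

\section{Preliminaries}\label{sec:review}
We recall the interpolation property of the large exponential map, and the theorems of
Kato and Bella\"iche on $p$-adic $L$-functions.

\subsection{The large exponential map}\label{ss:exp}

\subsubsection{}
Let $W$ be an $E$-linear representation of $G_{\Qp}$, not necessarily de Rham. Let
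$D\subset\Drig(W)^\Gamma\subset\Dc(W)$ be a $\varphi$-stable subspace on which no
eigenvalue of $\varphi$ is a power of $p$. For $d\in D$, the equation
\[
(1-\varphi)\,y=(1+\pi)\otimes d
\]
has a unique solution $y\in\mathscr R_E^+\otimes_E D$, where $\mathscr R_E^+$ is the
ring of analytic functions of $\pi$ on the open unit disc. This solution is fixed by
$\psi$, so it defines a class
$\Exp(d)\in\CH(\Gamma)\otimes_{\Lambda_E}H^1_\Iw(\Qp,W)$. We normalize it, by a fixed
constant and the action of $c=-1\in\Gamma$, to be the class written
$c\circ\Exp_{\bullet,0}(\widetilde d\,)$ in \cite{BB26}. The same equation defines
$\Exp(\eta)$ over $\cO_\cX$ \cite[\S3.2]{BB22}; the solution is
$\sum_{n\geq0}\balpha^n(1+\pi)^{p^n}\eta$. Hence $\Exp(\eta)$ reduces to
$\Exp(\eta_2)$ modulo $X^2$ and to $\Exp(\eta_x)$ at $x\in Z$.

\subsubsection{}
Let $\sigma=\rho\chi^j$ with $j\geq1$ and $\rho$ of conductor $p^n$, and enlarge $E$ to
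contain the values of $\rho$. We write $y_\sigma\in H^1(\Qp,W(\sigma))$ for the
specialization of an Iwasawa class $y$. The Iwasawa pairing interpolates cup products
\cite[\S3.6]{PR94}:
\begin{equation}\label{eq:cup}
\langle z,y^\iota\rangle(\sigma)=z_{\sigma^{-1}}\cup y_\sigma .
\end{equation}
Given a basis $b_\sigma$ of $\DdR(E(\sigma))$, the Bloch--Kato exponential yields a map
\[
\exp_\sigma:\DdR(W)\longrightarrow H^1(\Qp,W(\sigma)),\qquad
d\longmapsto\exp_{W(\sigma)}(d\otimes b_\sigma).
\]
It comes from the fundamental exact sequence of \cite{BK90}. It is therefore defined
for every $W$, is functorial in $W$, and vanishes on $\Fil^j\DdR(W)$. Put
\[
P_\sigma(T)=\frac{1-p^{j-1}T^{-1}}{1-p^{-j}T}\quad\text{if }n=0,\qquad
P_\sigma(T)=T^{-n}\quad\text{if }n\geq1 .
\]

\begin{theorem}[Perrin-Riou, Berger, Nakamura]\label{thm:PR}
One can choose $b_\sigma$, independently of $W$ and $D$, so that
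$\Exp(d)_\sigma=\exp_\sigma(P_\sigma(\varphi)d)$ for all $d\in D$.
\end{theorem}

This is the interpolation formula of \cite{PR94,Ber03} for the crystalline
$(\varphi,\Gamma)$-module $\mathscr R_E\otimes_E D$; see
\cite[Theorem 3.10 and \S3.5]{Nak14}. It is pushed forward to $\Drig(W)$ by the
functoriality in \cite[Theorem 1.1]{Nak14}. The vector $b_\sigma$ absorbs $(j-1)!$, a
Gauss sum, a sign and a power of $p$. We fix this choice of $b_\sigma$.

\subsection{$p$-adic and complex $L$-functions}
We use the following facts.
\begin{itemize}
\item[\textbf{K})] (Kato, \cite[Theorem 16.6]{Kat04}.) Let $g$ be a newform of level
$N$ with Betti basis $\xi_g$, and let $a$ be a root of non-critical slope of its Hecke
polynomial at $p$. Let $d\in\Dc(V_g)^{\varphi=a}$ pair to $1$ with the class of $g^*$.
Then $\langle\bz(g^*,\xi_g^*),\Exp(d)^\iota\rangle$, formed with Poincar\'e duality,
is the Manin--Vi\v{s}ik $p$-adic $L$-function of $(g,a,\xi_g)$. For $(g,a)=(f,\beta)$,
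its value at a critical $\sigma$ is $I_\beta(\sigma)$.

\item[\textbf{B})] (Bella\"iche, \cite[Theorems 2 and 3, \S1.4, \S4.4]{Bel12}.) For
$x\in Z$, we have $\LS^\pm(x)\in E^\times\cdot L_x^\pm$. The function $\LS(x_0)$ is
$O(\log^{k-1})$. For critical $\sigma=\rho\chi^j$, the function $\LS(\sigma)$ on $\cX$
vanishes at $x_0$, and its derivative there is a nonzero constant times
$L(f,\rho^{-1},j)$.

\item[\textbf{NV})] (Jacquet--Shalika \cite{JS76} for $k\geq3$, Rohrlich \cite{Roh84}
for $k=2$.) We have $L(f,\rho^{-1},k-1)\neq0$ for all but finitely many finite-order
characters $\rho$ of $\Gamma$.
\end{itemize}

\section{The crystalline period and the Hodge filtration}\label{sec:local}
In this section all representations are restricted to $G_{\Qp}$. We first prove a
lemma on arbitrary extensions, and then apply it twice along the eigencurve.

\subsection{Extensions by a de Rham representation}

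\begin{lemma}\label{lem:division}
Let $0\to U\xrightarrow{\,i\,}W\to W'\to0$ be an exact sequence of $p$-adic
representations with $U$ de Rham, and let $h\in\mathbb Z$. Suppose that $d\in\DdR(W)$
maps into $\Fil^h\DdR(W')$. Then there is $d_0\in\DdR(U)$, unique modulo $\Fil^h$,
such that $d-i(d_0)\in\Fil^h\DdR(W)$.
\end{lemma}

\begin{proof}
The functor $Q(M)=(M\otimes_{\Qp}\BdR/t^h\BdR^+)^{G_{\Qp}}$ is left exact, and
$\DdR(M)/\Fil^h$ injects into $Q(M)$. By hypothesis the class of $d$ in $Q(W)$ dies in
$Q(W')$, so it comes from a unique element of $Q(U)$. Since $U$ is de Rham, we have
$Q(U)=\DdR(U)/\Fil^h$ by \cite[Lemma 3.8.1]{BK90}.
\end{proof}

\subsection{General position}
Let $\Theta$ be the Sen operator of $V_\cX$, normalized so that $\Qp(1)$ has weight
$1$. It commutes with base change, and its characteristic polynomial has coefficients
in $\cO_\cX$ (\cite{Sen88}; see \cite[\S2]{Kis03}). At each point $x$ of the infinite
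set $Z$, the weights are $0$ and $1-w(x)$. The Cayley--Hamilton theorem therefore gives
\begin{equation}\label{eq:sen}
\Theta\,(\Theta+w-1)=0\qquad\text{on }V_m\otimes_{\Qp}\Cp,\quad m\geq1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}(i)]
Apply Lemma~\ref{lem:division} to \eqref{eq:ses} with $h=k-1$. In view of
\eqref{eq:fil}, it says the following: if $\eta_m\in\Fil^{k-1}\DdR(V_m)$, then there is
a unique $C_m\in E$ with
\[
\eta_{m+1}-C_m\,[X^m]\eta^\beta\in\Fil^{k-1}\DdR(V_{m+1}).
\]
The hypothesis holds for $m=1$, because $\eta_1=\omega$. This defines $\CK=C_1$.

Suppose that $C_1=0$. Then the hypothesis holds for $m=2$ as well, and
\[
d=\eta_3-C_2\,[X^2]\eta^\beta\in\Fil^{k-1}\DdR(V_3)
\]
is a lift of $\omega$. Let $v\in V_3\otimes\Cp$ be the reduction of $t^{1-k}d$ modulo
$t$. Its image $\bar v\in V\otimes\Cp$ is nonzero, since $\omega\notin\Fil^k$. Hence
$X^2v=[X^2]\bar v\neq0$.

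On the other hand, $G_{\Qp}$ acts on $v$ through $\chi^{1-k}$, so $\Theta v=(1-k)v$.
Now \eqref{eq:sen} gives $(1-k)(w-k)v=0$. As $k\neq1$ and $w-k$ vanishes to order
exactly $2$ at $x_0$, we get $X^2v=0$. This is a contradiction, so $\CK\neq0$.
\end{proof}

\section{Euler systems and critical $p$-adic $L$-functions}\label{sec:proof}
We now compute $\LK$ modulo $X^2$ at critical characters, and then compare it with
$\LS$.

\subsection{The interpolation formula}
The next statement is Theorem~\ref{thmA}(ii).

\begin{proposition}\label{prop:interp}
For every critical $\sigma=\rho\chi^j$, we have
$\LK(\sigma)\equiv \CK\,\cE_N(x_0;\sigma)\,I_\alpha(\sigma)\,X\pmod{X^2}$.
\end{proposition}

\begin{proof}
Since $j\leq k-1$, the map $\exp_\sigma$ kills $\Fil^{k-1}$. By functoriality it is
$\cO_\cX$-linear on $\DdR(V_2)$ and commutes with $[X]$. Note also that $\balpha$ acts
as $\alpha$ on the image of $[X]$. Theorem~\ref{thm:PR} and Theorem~\ref{thmA}(i)
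therefore give, in $H^1(\Qp,V_2(\sigma))$,
\begin{equation}\label{eq:key}
\Exp(\eta_2)_\sigma
=P_\sigma(\balpha)\exp_\sigma(\eta_2)
=\CK\,P_\sigma(\alpha)\,[X]\exp_\sigma(\eta^\beta)
=\CK\,\frac{P_\sigma(\alpha)}{P_\sigma(\beta)}\,[X]\,\Exp(\eta^\beta)_\sigma .
\end{equation}
Here $P_\sigma(\alpha)$ and $P_\sigma(\beta)$ are defined and nonzero by
\S\ref{sss:point}.

Take the cup product with $\bz_{\sigma^{-1}}$. As $\{\,,\,\}$ is $\cO_\cX$-bilinear,
$\{v',[X]v\}$ is $X$ times the Poincar\'e pairing of $v'_{x_0}$ with $v\in V$. Using
\eqref{eq:cup}, \eqref{eq:z} and (\textbf K), we obtain
\[
\LK(\sigma)\equiv\CK\,\frac{P_\sigma(\alpha)}{P_\sigma(\beta)}\,
\cE_N(x_0;\sigma)\,I_\beta(\sigma)\,X\pmod{X^2}.
\]
Finally, $e_\alpha(\sigma)/P_\sigma(\alpha)$ equals $(1-\alpha/p^j)(1-\beta/p^j)$ if
$n=0$, and $p^{nj}/\tau(\rho^{-1})$ if $n\geq1$. Both expressions are symmetric in
$\alpha$ and $\beta$, so
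$I_\beta(\sigma)P_\sigma(\alpha)/P_\sigma(\beta)=I_\alpha(\sigma)$.
\end{proof}

\subsection{Comparison with modular symbols}

\begin{proof}[Proof of Theorem~\ref{thmA}(iii)--(v)]
iii) Fix a sign, and put $F=\LK^\pm$ and $G=\cE_N\LS^\pm$. Choose
$\sigma_0=\rho\chi^{k-1}$ of this sign such that $L(f,\rho^{-1},k-1)\neq0$ and
$\cE_N(x_0;\sigma_0)\neq0$. The first condition excludes finitely many $\rho$ by
(\textbf{NV}). So does the second, because each $\sigma_\ell$ topologically generates
an open subgroup of $\Gamma$. By Proposition~\ref{prop:interp}, the non-vanishing of
$\CK$, and (\textbf B), both $F(\sigma_0)$ and $G(\sigma_0)$ have a simple zero at
$x_0$. In particular, $G\neq0$.

Let $x\in Z$. The vector $\eta_x$ lies on the line
$\Dc(V_{f_x^\circ})^{\varphi=\balpha(x)}$, and the fibre of $\{\,,\,\}$ at $x$ is a
multiple of Poincar\'e duality by Schur's lemma. Hence \eqref{eq:z}, (\textbf K) and
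(\textbf B) give
\[
F(x)\in E\cdot\cE_N(x)L_x^\pm=E\cdot G(x).
\]
Expand $F$ and $G$ in powers of $\gamma_1-1$ on each disc of the character space, and
list the coefficients as $F_a,G_a\in\cO_\cX$. Each $F_aG_b-F_bG_a$ vanishes on the
infinite set $Z$, and so is zero. Thus $F=u^\pm G$ for some
$u^\pm\in\mathrm{Frac}(\cO_\cX)$. Then $u^\pm=F(\sigma_0)/G(\sigma_0)$ has neither a
zero nor a pole at $x_0$, and it becomes a unit on shrinking $\cX$.

\smallskip
iv) Specialize (iii) at $x$ and apply (\textbf B).

\smallskip
v) The zeros of $\prod_{i=1-k}^{-1}\ell_i^\iota$ are simple, and they are exactly the
critical characters. By (ii), the quotient is analytic. By (iii) and (\textbf B), its
numerator is $O(\log^{k-1})$. On each disc of the character space the Gauss norms
$|\cdot|_s$ are multiplicative, and
$|\ell_i^\iota|_s=|\log\gamma_1|_s/|\log\chi(\gamma_1)|$ for radii $s$ close to $1$.
The quotient is therefore bounded.
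\end{proof}

\end{document}
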